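\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\DeclareMathOperator{\tw}{tw}

\begin{document}
\title{Tower heights of Ramsey numbers of Berge cliques and hedgehogs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_t^{(s)}$ be the complete $s$-uniform hypergraph on $t$ vertices, and let $s\le r\le cs$. We show that the $c$-color Ramsey number of the $r$-uniform Berge copies of $K_t^{(s)}$ is a tower in $t$ of height $\frac{cs-r}{c-1}$, up to an additive error which is $s^{o(1)}$ for fixed $c$ and is bounded when $r-s$ is also bounded. The same holds for traces and expansions. For the $k$-uniform hedgehog we obtain the exact height with three colors: for every $k\ge3$, its Ramsey number lies between towers of height $k-2$ with tops $t^{\Omega(1)}$ and $t^{O(\log t)}$. With two colors and $k\ge 5$, we give a lower bound of height $k-3$, one below the upper bound of Conlon, Fox and R\"odl.
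\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $K_t^{(s)}$ for the complete $s$-uniform hypergraph on $t$ vertices. For a family $\mathcal H$ of $r$-uniform hypergraphs, $R_c^r(\mathcal H)$ is the least $n$ such that every $c$-coloring of the hyperedges of $K_n^{(r)}$ contains a monochromatic member of $\mathcal H$. Towers are defined by $\tw_1(x)=x$ and $\tw_{h+1}(x)=2^{\tw_h(x)}$, and $h$ is called the \emph{height}. The uniformities and the number of colors are always fixed, and $t$ is sufficiently large. The letters $\eps$ and $C$ denote positive constants that do not depend on $t$ and may change from line to line.

The first thing one wants to know about a hypergraph Ramsey number is its tower height. For cliques there is the following classical bound.

\begin{theorem}[Erd\H{o}s and Rado~\cite{ER}]\label{thm:ER}
For all $j\ge1$ and $c\ge2$ we have $R_c^j(K_t^{(j)})\le\tw_j(Ct)$.
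\end{theorem}

The stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{EHR,GRS}) gives a lower bound of the same height when $c\ge4$. For $j\ge 3$ and two or three colors it gives height $j-1$.

This paper concerns hypergraphs obtained from a clique by enlarging its hyperedges. Gerbner and Palmer~\cite{GP} defined Berge copies of arbitrary graphs. We use the versions for cliques of any uniformity, in the notation of Salia, Tompkins, Wang and Zamora~\cite{STWZ}.

\begin{definition}
Let $r\ge s\ge2$. Take a $t$-set $K$, called the \emph{core}, and an $r$-set $f(A)\supseteq A$ for each $s$-subset $A$ of $K$. The $r$-uniform hypergraph with hyperedges $f(A)$ is a member of $\partial K_t^{(s)}$. It is
\begin{enumerate}[label=\rm{(\arabic*)}]
\item a \emph{Berge copy}, or a member of $BK_t^{(s)}$, if $f$ is injective;
\item a \emph{trace copy}, or a member of $TK_t^{(s)}$, if $f(A)\cap K=A$ for every $A$;
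\item the \emph{expansion} $HK_t^{(s)}$, if it is a trace copy and the sets $f(A)\setminus A$ are pairwise disjoint.
\end{enumerate}
\end{definition}

Each of these families is more restrictive than the one before it, so
\begin{equation}\label{eq:chain}
R_c^r(\partial K_t^{(s)})\le R_c^r(BK_t^{(s)})\le R_c^r(TK_t^{(s)})\le R_c^r(HK_t^{(s)}).
\end{equation}

Ramsey numbers of Berge cliques were first studied in~\cite{AG,GMOV,STWZ}, mostly for $s=2$. In that case they are linear in $t$ when $c<r$~\cite{GMOV} and exponential when $c>\binom r2$, by a construction of P\'alv\"olgyi~\cite{Pal}. For $s<r$ and sufficiently many colors, a superlinear lower bound is proved in~\cite{STWZ}.

More is known about expansions. The $k$-uniform expansion $HK_t^{(k-1)}$ is the \emph{hedgehog} of Conlon, Fox and R\"odl~\cite{CFR}. For $k=3$ they showed that its Ramsey number is polynomial with two colors (see also~\cite{FL}) and exponential with four. For three colors they proved the following.

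\begin{theorem}[Conlon, Fox and R\"odl~\cite{CFR}]\label{thm:CFR}
$R_3^3(HK_t^{(2)})\le t^{C\log t}$.
\end{theorem}

They also proved that $R_2^k(HK_t^{(k-1)})\le\tw_{k-2}(Ct)$ for $k\ge4$. A construction of Kostochka and R\"odl~\cite{KR} matches this for $k=4$.

Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY} considered the case $r=2s-1$, which they call the \emph{balanced hedgehog}. They showed that its two-color Ramsey number is polynomial. With a number of colors depending on $s$, they obtained a tower of height $\Omega(\log\log s)$. Their stepping-up lemmas also apply to ordinary hedgehogs with many colors, but they point out that for $k=5$ this route does not beat the random construction.

Our first result determines the height of all four numbers in~\eqref{eq:chain} up to a lower order term, for every fixed number of colors.

\begin{theorem}\label{thm:main}
For every $c\ge2$ there is a function $g_c$, with $g_c(d)=d^{o(1)}$ as $d\to\infty$, such that the following holds. Let $r\ge s\ge2$, and put
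\[
j=\max\left\{1,\ceil{\frac{cs-r}{c-1}}\right\},\qquad h=\max\{1,\,j-g_c(r-s)\}.
\]
Then
\[
\tw_h(t^\eps)\le R_c^r(\partial K_t^{(s)})\le R_c^r(HK_t^{(s)})\le\tw_j(t^C).
\]
\end{theorem}

For the balanced hedgehog, three colors therefore already give a height linear in the uniformity, and every further color raises the leading coefficient.

\begin{corollary}
For fixed $c\ge3$, the number $R_c^{2s-1}(HK_t^{(s)})$ lies between two towers of height $\frac{c-2}{c-1}s\pm s^{o(1)}$.
\end{corollary}

For hedgehogs and three colors we find the height exactly.

\begin{theorem}\label{thm:three}
For every $k\ge3$,
\[
\tw_{k-2}(t^\eps)\le R_3^k(\partial K_t^{(k-1)})\le R_3^k(HK_t^{(k-1)})\le\tw_{k-2}(t^{C\log t}).
\]
\end{theorem}

In particular, the $5$-uniform hedgehog has a double exponential Ramsey number as soon as three colors are allowed. With two colors, the error term in Theorem~\ref{thm:main} can be made logarithmic.

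\begin{theorem}\label{thm:two}
Let $r\ge s$, $d=r-s$ and $j=2s-r\ge2$. Let $i_0$ be the least integer $i\ge4$ with $\binom{2i-4}{i-2}\ge i+d$. Then $R_2^r(\partial K_t^{(s)})\ge\tw_h(t^\eps)$, where
\[
h=\begin{cases}2&\text{if } j\le3,\\ \max\{3,\ j+3-i_0\}&\text{if } j\ge4.\end{cases}
\]
In particular, $R_2^k(HK_t^{(k-1)})\ge\tw_{k-3}(t^\eps)$ for every $k\ge5$.
\end{theorem}

Here $i_0=4$ for $d\le2$, and $i_0=(\frac12+o(1))\log_2d$ as $d\to\infty$.

\begin{remark}
We do not determine the exact height in general. For two colors, $d\le2$ and $j\ge3$, our bounds have heights $j-1$ and $j$. This is the classical gap for $R_2^j(K_t^{(j)})$. Moreover, by Lemmas~\ref{lem:reduction} and~\ref{lem:sunflower}, a lower bound of height $j$ here would give one for $R_2^j(K_t^{(j)})$. For hedgehogs with $k\ge4$ and at least four colors, our bounds have heights $k-2$ and $k-1$.
\end{remark}

The lower bounds use stepping-up, in the tree form developed in~\cite{DGHY,HNWY}. To exclude a monochromatic Berge clique, \cite{DGHY} builds a coloring of the $s$-sets in which every $t$-set has more colors than fit in one $r$-set. This needs more than $\binom rs$ colors. We instead step up only $c$ sparse families of $s$-sets, and keep track of how much their members can overlap.

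\medskip
\noindent\textbf{Organization}
Section~\ref{sc:Berge} reduces the problem to one about set families and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:three} is proved in Section~\ref{sc:three}, and Theorem~\ref{thm:two} in Section~\ref{sc:two}.

\section{Ramsey numbers of Berge cliques}\label{sc:Berge}

\subsection{Reduction to set families}

\begin{definition}
Let $\F_1,\dots,\F_c$ be families of $m$-subsets of a set $V$. They are \emph{$t$-unavoidable} if every $t$-subset of $V$ contains a member of each $\F_i$. They form an \emph{$(m,r,t)$-system} if, in addition,
\[
|A_1\cup\dots\cup A_c|>r\quad\text{whenever } A_1\in\F_1,\dots,A_c\in\F_c.
\]
Let $N_c(m,r,t)$ be the largest size of a set $V$ carrying an $(m,r,t)$-system of $c$ families.
\end{definition}

Empty families show that $N_c(m,r,t)\ge t-1$. The next lemma shows that the maximum exists.

\begin{lemma}\label{lem:sunflower}
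With $j$ as in Theorem~\ref{thm:main}, we have $N_c(s,r,t)<R_c^j(K_t^{(j)})$.
\end{lemma}

\begin{proof}
Note that $1\le j\le s$ and $j+c(s-j)\le r$. Take an $(s,r,t)$-system on $V$. If some $j$-set were contained in a member of each $\F_i$, these members would have a union of size at most $j+c(s-j)\le r$. So we can color each $j$-set with an index $i$ such that no member of $\F_i$ contains it. A $t$-set which is monochromatic in color $i$ would contain no member of $\F_i$. Hence there is no monochromatic $t$-set.
\end{proof}

All four numbers in~\eqref{eq:chain} are polynomially related to $N_c(s,r,t)$. The idea of recording the colors that a small set misses comes from~\cite{CFR}, and it also appears in~\cite{GMOV,Pal}.

\begin{lemma}\label{lem:reduction}
Let $t\ge r$ and $N=N_c(s,r,t)$, and let $v=t+(r-s)\binom ts$ be the number of vertices of $HK_t^{(s)}$. Then
\[
N<R_c^r(\partial K_t^{(s)})\le R_c^r(HK_t^{(s)})\le cv(N+1)^{s+1}+1.
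\]
\end{lemma}

\begin{proof}
Given an $(s,r,t)$-system, color each $r$-set with an index $i$ such that it contains no member of $\F_i$. For each $i$, every $t$-set contains a member of $\F_i$, and this member lies in no hyperedge of color $i$. So there is no monochromatic member of $\partial K_t^{(s)}$, which proves the first inequality.

For the last inequality, suppose that a $c$-coloring on $n>cv(N+1)^{s+1}$ vertices has no monochromatic $HK_t^{(s)}$. Call an $s$-set $A$ \emph{$i$-poor} if there is a set $W_i(A)$ of at most $v$ vertices, disjoint from $A$, which meets every hyperedge of color $i$ containing $A$.

Suppose a $t$-set $K$ has no $i$-poor subset. Then for each $s$-set $A\subseteq K$ in turn, we can choose a hyperedge of color $i$ which contains $A$ and avoids all other vertices of $K$ and of the hyperedges already chosen. This builds a monochromatic $HK_t^{(s)}$. Hence the families of $i$-poor sets are $t$-unavoidable.

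Choose a uniformly random set $X$ of $N+1$ vertices. Count the triples $(i,A,w)$ such that $A$ is $i$-poor, $w\in W_i(A)$ and $A\cup\{w\}\subseteq X$. Their expected number is at most
\[
c\binom ns v\left(\frac{N+1}{n}\right)^{s+1}<1,
\]
so we can fix $X$ with no such triple. Then an $r$-subset of $X$ of color $i$ contains no $i$-poor set. Since $|X|\ge r$, the $i$-poor subsets of $X$, for $i\in[c]$, form an $(s,r,t)$-system on $N+1$ vertices. This is a contradiction.
\end{proof}

\subsection{Binary trees}

Let $M$ be a positive integer. For distinct $x,y\in\{0,1\}^M$, let $\delta(x,y)$ be the first coordinate in which they differ. The \emph{level set} of $S\subseteq\{0,1\}^M$ is
\[
L(S)=\{\delta(x,y):x,y\in S,\ x\ne y\}.
\]
If $|S|\ge2$, the first coordinate which is not constant on $S$ splits $S$ into two nonempty parts $S^0$ and $S^1$, according to its value. The set $L(S)$ consists of this coordinate together with $L(S^0)\cup L(S^1)$. By induction, every nonempty $S$ satisfies
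\begin{equation}\label{eq:levels}
|L(S)|\le|S|-1.
\end{equation}

The \emph{shape} of a single vertex is a leaf $\bullet$. The shape of a larger set $S$ is the ordered binary tree $(\tau^0,\tau^1)$, where $\tau^0$ and $\tau^1$ are the shapes of $S^0$ and $S^1$. The shapes of the nonempty subsets of $S$ arise from the shape of $S$ by deleting leaves and suppressing nodes with one child. We say that $S$, or its shape, \emph{contains} these shapes.

Let $P_0=\bullet$ and $P_D=(P_{D-1},P_{D-1})$. Then $P_D$ contains every shape with at most $D+1$ leaves, because such a shape has depth at most $D$.

A set $S$ is a \emph{left comb} if $|S|=1$, or if $S^0$ is a left comb and $|S^1|=1$. \emph{Right combs} are defined symmetrically, and a \emph{comb} is a left or a right comb. We use the same words for their shapes. The following facts are immediate.
\begin{itemize}
\item A comb with $n$ vertices has exactly $n-1$ levels.
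\item A nonempty subset of a comb is a comb of the same direction.
\item Every subset of the level set of a comb is the level set of a subcomb.
\item No set of at least three vertices is both a left and a right comb.
\end{itemize}
Let $\lambda(S)$ and $\rho(S)$ be the largest numbers of levels of a left comb and of a right comb in $S$. They depend only on the shape of $S$, and for $|S|\ge2$,
\begin{equation}\label{eq:rec}
\lambda(S)=\max\{\lambda(S^0)+1,\lambda(S^1)\},\qquad
\rho(S)=\max\{\rho(S^0),\rho(S^1)+1\}.
\end{equation}

Versions of the next lemma appear in~\cite{DGHY,HNWY,LN}. We include the short proof.

\begin{lemma}\label{lem:trees}
Let $a,b\ge0$ and $t,D\ge1$.
\begin{enumerate}[label=\rm{(\arabic*)}]
\item\label{tr:1} The largest number of leaves of a shape with $\lambda\le a$ and $\rho\le b$ is $\binom{a+b}{a}$.
\item\label{tr:2} Every set of more than $(2t)^{D-1}$ vertices contains a comb with $t$ levels or contains $P_D$.
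\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:rec}, the maximum $f(a,b)$ in~\ref{tr:1} equals $1$ if $ab=0$, and otherwise equals $f(a-1,b)+f(a,b-1)$. This gives~\ref{tr:1}.

We prove~\ref{tr:2} by induction on $D$, the case $D=1$ being trivial. Let $D\ge2$, and suppose that $S$ contains neither structure. If $|S|\ge2$, then one of $S^0,S^1$ does not contain $P_{D-1}$, and so has at most $(2t)^{D-2}$ vertices. Discard this part and repeat with the other one, until a single vertex remains.

Consider the steps at which the part with superscript $1$ was discarded. One vertex from each of these parts, together with the final vertex, forms a left comb. So there are at most $t-1$ such steps, and by symmetry at most $2t-2$ steps in all. Hence $|S|\le(2t-2)(2t)^{D-2}+1\le(2t)^{D-1}$.
\end{proof}

We will need several shapes that have little in common with each other and with combs.

\begin{lemma}\label{lem:shapes}
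For every $c\ge2$ there is a function $\omega(n)=n^{o(1)}$ with the following property. For each $n$ there are shapes $\tau_1,\dots,\tau_c$ with $n$ leaves such that
\begin{enumerate}[label=\rm{(\arabic*)}]
\item every shape contained in both $\tau_i$ and $\tau_{i'}$, where $i\ne i'$, has at most $\omega(n)$ leaves;
\item every comb contained in some $\tau_i$ has at most $\omega(n)$ leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $n$, take any shapes and $\omega(n)=n$. For large $n$, let $K=\floor{(\log_2n)^{1/c}}\ge2$, and put
\[
a_i=K^i,\qquad b_i=\ceil{a_in^{1/a_i}}\qquad(i\in[c]).
\]
We have $\binom{a_i+b_i}{a_i}\ge(b_i/a_i)^{a_i}\ge n$. By Lemma~\ref{lem:trees}\ref{tr:1}, after deleting leaves if necessary, there is a shape $\tau_i$ with $n$ leaves, $\lambda\le a_i$ and $\rho\le b_i$.

Note that $a_i\le b_i$ and $b_i+1\le3K^cn^{1/a_i}$. So a comb in $\tau_i$ has at most $3K^cn^{1/K}$ leaves. If $i<i'$, then a shape contained in both $\tau_i$ and $\tau_{i'}$ has $\lambda\le a_i$ and $\rho\le b_{i'}$. Its number of leaves is therefore at most
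\[
\binom{a_i+b_{i'}}{a_i}\le(b_{i'}+1)^{a_i}\le(3K^c)^{K^{c-1}}n^{1/K}.
\]
Let $\omega(n)$ be the right-hand side. Then $\log\omega(n)=O\bigl((\log n)^{1-1/c}\log\log n\bigr)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound follows from Theorem~\ref{thm:ER} and Lemmas~\ref{lem:sunflower} and~\ref{lem:reduction}. For the lower bound we use a property which is stronger than being a system and which survives stepping up.

\begin{definition}
Families $\F_1,\dots,\F_c$ of $m$-sets are \emph{$e$-separated} if, for every $\ell\in[c]$, any $\ell$ sets chosen from $\ell$ different families have a union of size at least $m+(\ell-1)e$.
\end{definition}

Let $\F_1,\dots,\F_c$ be families of $m$-subsets of $[M]$, and let $\tau_1,\dots,\tau_c$ be shapes with $m+1$ leaves. Define families of $(m+1)$-subsets of $\{0,1\}^M$ by
\begin{equation}\label{eq:step}
\F_i'=\{A:A\text{ is a comb and }L(A)\in\F_i\}\cup\{A:A\text{ has shape }\tau_i\}.
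\end{equation}
We call members of the first kind \emph{inherited}, and all other members \emph{new}.

\begin{lemma}\label{lem:step}
Suppose that $\F_1,\dots,\F_c$ are $t$-unavoidable and $e$-separated. Then the families $\F_i'$ are $(2t)^m$-unavoidable. Moreover, any $p\ge1$ inherited members of $p$ different families have a union of size at least $m+1+(p-1)e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trees}\ref{tr:2}, a set of $(2t)^m$ vertices contains a comb with $t$ levels or contains $P_m$. In the first case, the level set of the comb contains a member of each $\F_i$, and the corresponding subcomb lies in $\F_i'$. In the second case, the set contains each shape $\tau_i$.

Let $U$ be the union of the $p$ inherited members. Then $L(U)$ contains members of $p$ different families $\F_i$. Hence $|L(U)|\ge m+(p-1)e$, and the claim follows from~\eqref{eq:levels}.
\end{proof}

\begin{proposition}\label{prop:step}
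Suppose that $m+1-(c-1)\omega(m+1)\ge e$, and use the shapes of Lemma~\ref{lem:shapes} in~\eqref{eq:step}. If the families $\F_i$ are $t$-unavoidable and $e$-separated, then the families $\F_i'$ are $(2t)^m$-unavoidable and $e$-separated.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:step} it remains to check separation. Choose $\ell$ sets from different families, and list the inherited ones first. If there are $p\ge1$ inherited sets, their union has at least $m+1+(p-1)e$ vertices. If there are none, the first set has $m+1$ vertices.

Now consider a new set in the list. Its intersection with an earlier set, if nonempty, has a shape contained in both of them. By Lemma~\ref{lem:shapes} this intersection has at most $\omega(m+1)$ vertices. So each new set contributes at least $m+1-(c-1)\omega(m+1)\ge e$ further vertices. The whole union therefore has size at least $m+1+(\ell-1)e$.
\end{proof}

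Put $d=r-s$ and $e=\floor{d/(c-1)}+1$. Let $g=g_c(d)$ be the least nonnegative integer such that
\[
n-(c-1)\omega(n)\ge e\qquad\text{for all }n>e+g.
\]
It exists because $\omega(n)=o(n)$. When $e$ is large, the inequality holds for all $n\ge2e$, so that $g\le1+(c-1)\max_{n\le2e}\omega(n)$. Thus $g_c(d)=d^{o(1)}$.

If $h=1$, the lower bound is trivial. Otherwise $j=s-e+1$ and $h=j-g\ge2$. Put $m_0=e+g$, so that $s-m_0=h-1$.

For $t_0\ge cm_0$, choose $c$ disjoint $m_0$-subsets of $[t_0]$, and let $\F_i$ consist of the $i$th one. These families are $t_0$-unavoidable, and they are $e$-separated because $m_0\ge e$. Apply Proposition~\ref{prop:step} for $m=m_0,\dots,s-1$. We obtain $e$-separated families of $s$-sets on $\tw_h(t_0)$ vertices which are $t_0^C$-unavoidable.

Any $c$ sets from different families now have a union of size at least $s+(c-1)e>s+d=r$. Taking $t_0=\floor{t^{1/C}}$ gives $N_c(s,r,t)\ge\tw_h(t^\eps)$, and Lemma~\ref{lem:reduction} completes the proof. \qed

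\section{Ramsey numbers of hedgehogs and proof of Theorem~\ref{thm:three}}\label{sc:three}

By Lemma~\ref{lem:reduction}, applied with $s=m=k-1$, it suffices to prove that
\begin{equation}\label{eq:three}
\tw_{m-1}(t^\eps)\le N_3(m,m+1,t)\le\tw_{m-1}(t^{C\log t})\qquad(m\ge2).
\end{equation}

\subsection{The upper bound}

The argument of Erd\H{o}s and Rado~\cite{ER} applies directly to systems.

\begin{lemma}\label{lem:down}
Let $m\ge3$ and $M=N_c(m-1,r-1,t)+1$. Then $N_c(m,r,t)<(M+1)2^{c\binom M{m-1}}$.
\end{lemma}

\begin{proof}
Suppose that an $(m,r,t)$-system has at least $(M+1)2^{c\binom M{m-1}}$ vertices. We choose vertices $v_1,\dots,v_{M+1}$ one at a time from a shrinking set of candidates.

After choosing $v_a$, where $a\le M$, remove it from the candidates. For each $(m-1)$-set $I\subseteq\{v_1,\dots,v_a\}$ containing $v_a$, classify the candidates $x$ by the set $\{i:I\cup\{x\}\in\F_i\}$, and keep a largest class. Each set $I$ costs a factor of at most $2^c$. By induction, at least $(M+1-a)2^{c\left(\binom M{m-1}-\binom a{m-1}\right)}$ candidates remain after step $a$. So $v_{M+1}$ can be chosen.

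Let $\G_i$ consist of the $(m-1)$-sets $I\subseteq\{v_1,\dots,v_M\}$ with $I\cup\{v_{M+1}\}\in\F_i$. Every $t$-subset of $\{v_1,\dots,v_M\}$ contains a member of $\F_i$, and deleting the last vertex of that member gives a member of $\G_i$. Also, any sets $I_1\in\G_1,\dots,I_c\in\G_c$ have a union of size more than $r-1$, since adding $v_{M+1}$ must give a set of size more than $r$. So we have an $(m-1,r-1,t)$-system on $M$ vertices, a contradiction.
\end{proof}

Theorem~\ref{thm:CFR} and Lemma~\ref{lem:reduction} give $N_3(2,3,t)\le t^{C\log t}$. The upper bound in~\eqref{eq:three} follows from Lemma~\ref{lem:down} by induction on $m$.

\subsection{The lower bound}

The case $m=2$ is trivial. For $m\ge3$ we construct three $1$-separated families of $m$-sets. This means that the families are pairwise disjoint and that no $(m+1)$-set contains a member of all three. We start from a standard random coloring.

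\begin{lemma}\label{lem:random}
Fix integers $2\le u\le p$ and $q\ge1$. There is an $\eps>0$ such that, for all large $t$, the $u$-subsets of a set of $\floor{2^{\eps t}}$ vertices can be $q$-colored so that every $t$-set contains a copy of every $q$-coloring of $K_p^{(u)}$.
\end{lemma}

\begin{proof}
Color the $u$-sets independently and uniformly. In a $t$-set, each $p$-subset shares two or more vertices with $O(t^{p-2})$ others. So we can greedily choose $\Omega(t^2)$ $p$-subsets, any two of which share at most one vertex. Their colorings are independent. Hence the probability that some $q$-coloring of $K_p^{(u)}$ is missing from the $t$-set is $2^{-\Omega(t^2)}$. There are at most $2^{\eps t^2}$ sets of size $t$, so a union bound finishes the proof when $\eps$ is small.
\end{proof}

The next lemma allows us to use shapes which overlap heavily with combs.

\begin{lemma}\label{lem:unique}
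Let $n\ge4$, and let $U\subseteq\{0,1\}^M$ be a set of $n+1$ vertices. Then all $n$-vertex combs in $U$ have the same direction. If $U$ contains $P_2$, they also have the same level set.
\end{lemma}

\begin{proof}
Two such combs share at least three vertices, so they have the same direction. By symmetry, assume that they are left combs.

Let $Q\subseteq U$ have shape $P_2$, and write $Q^1=\{x,x'\}$. The vertices $x,x'$ together with either vertex of $Q^0$ form a right comb. So an $n$-vertex left comb $A\subseteq U$ must be $U\setminus\{x\}$ or $U\setminus\{x'\}$.

Let $y\in U\setminus Q^1$. If $\delta(y,x)\ne\delta(y,x')$, then $y$ agrees with $x$ and $x'$ in all coordinates before $\delta(x,x')$. In that case $y$, the vertex of $A\cap Q^1$ and a vertex of $Q^0$ form a right comb inside $A$, which is impossible. So $\delta(y,x)=\delta(y,x')$ for all such $y$, and therefore $L(U\setminus\{x\})=L(U\setminus\{x'\})$.
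\end{proof}

\begin{proposition}\label{prop:base}
There are three $1$-separated, $t$-unavoidable families of triples on $M=\floor{2^{\eps t}}$ vertices. There are also three $1$-separated, $(2t)^8$-unavoidable families of $4$-sets on $2^M$ vertices.
\end{proposition}

\begin{proof}
Color the pairs of $[M]$ with colors $1,\dots,6$ as in Lemma~\ref{lem:random}, with $p=3$. Let $\G_1$ consist of the triples whose pairs have colors $1,2,3$. Let $\G_3$ consist of those whose pairs have colors $4,5,6$, and let $\G_2$ consist of all remaining triples. These families are pairwise disjoint and $t$-unavoidable, and they have two further properties.
\begin{enumerate}[label=\rm{(\alph*)}]
\item\label{it:a} No $4$-set contains members of both $\G_1$ and $\G_3$, since such members cannot share a pair.
\item\label{it:b} Every $8$-set contains a member of $\G_2$, since two of the seven pairs at a given vertex have the same color.
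\end{enumerate}
Property~\ref{it:a} proves the first statement.

For the second, we let left and right combs use $\G_1$ and $\G_2$ in opposite ways. Assign $4$-subsets $A$ of $\{0,1\}^M$ to three families according to the following table.
\[
\begin{array}{c|ccc}
 & L(A)\in\G_1 & L(A)\in\G_2 & L(A)\in\G_3\\ \hline
A\text{ is a left comb} & \F_1 & \F_2 & \F_3\\
A\text{ is a right comb} & \F_2 & \F_1 & \F_3
\end{array}
\]
Also put every set of shape $P_2$ into $\F_3$. The three families are pairwise disjoint.

By Lemma~\ref{lem:trees}\ref{tr:2}, a set of $(2t)^8$ vertices contains a comb with $t$ levels or contains $P_8$. A comb with $t$ levels contains members of all three families, because the $\G_i$ are $t$-unavoidable. A set of shape $P_8$ contains $P_2$, and it contains both a left comb and a right comb with $8$ levels. By~\ref{it:b}, these two combs contain members of $\F_2$ and $\F_1$, respectively. So the families $\F_i$ are $(2t)^8$-unavoidable.

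Suppose that a $5$-set $U$ contains $A_i\in\F_i$ for $i=1,2,3$. By Lemma~\ref{lem:unique}, the combs $A_1$ and $A_2$ have the same direction. So one of $L(A_1),L(A_2)$ lies in $\G_1$ and the other lies in $\G_2$. In particular these level sets differ, and Lemma~\ref{lem:unique} shows that $U$ does not contain $P_2$. Thus $A_3$ is a comb and $L(A_3)\in\G_3$. Now $L(U)$ has at most four elements by~\eqref{eq:levels}, and it contains members of both $\G_1$ and $\G_3$. This contradicts~\ref{it:a}.
\end{proof}

From here on we can use~\eqref{eq:step} with three explicit shapes.

\begin{proposition}\label{prop:three}
Let $m\ge4$. Given three $1$-separated, $t$-unavoidable families of $m$-sets on $M$ vertices, there are three $1$-separated, $(2t)^m$-unavoidable families of $(m+1)$-sets on $2^M$ vertices.
\end{proposition}

\begin{proof}
Put $n=m+1\ge5$. We use~\eqref{eq:step} with the following shapes.
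\begin{itemize}
\item $\tau_1=(P_1,\sigma)$, where $\sigma$ is the left comb with $n-2$ leaves.
\item $\tau_2$ is the mirror image of $\tau_1$.
\item $\tau_3=(\sigma',\bullet)$, where $\sigma'$ is any shape with $n-1$ leaves which contains $P_2$.
\end{itemize}
These shapes are distinct and each contains $P_2$, so the families $\F_i'$ are pairwise disjoint. By~\eqref{eq:rec}, $\lambda(\tau_1)=n-3$ and $\rho(\tau_1)=2$. Hence every comb in $\tau_1$ or $\tau_2$ has at most $n-2$ leaves.

Unavoidability follows from Lemma~\ref{lem:step}. Suppose that a set $U$ of $n+1$ vertices contains $A_i\in\F_i'$ for $i=1,2,3$. We consider how many of the $A_i$ are inherited.

\emph{All three are inherited.} Lemma~\ref{lem:step} gives $|U|\ge n+2$, a contradiction.

\emph{Exactly two are inherited.} Their level sets differ, because the families $\F_i$ are disjoint. The third set contains $P_2$. This contradicts Lemma~\ref{lem:unique}.

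\emph{Exactly one is inherited.} One of the two new sets has shape $\tau_1$ or $\tau_2$. It shares at least $n-1$ vertices with the inherited comb, which is impossible.

\emph{None is inherited.} Both parts of $A_1$, and both parts of $A_2$, have at least two vertices. If $U^0$ or $U^1$ were a single vertex, then $A_1$ and $A_2$ would both omit it, and so would be equal. Thus $|U^0|,|U^1|\ge2$. Each $A_i$ then meets both parts of $U$, so that $A_i^1=A_i\cap U^1$. This gives
\[
3\le n-2=|A_1^1|\le|U^1|\le|A_3^1|+1=2,
\]
a contradiction.
\end{proof}

Propositions~\ref{prop:base} and~\ref{prop:three} give, for every $m\ge3$ and all large $t_0$, an $(m,m+1,t_0^C)$-system of three families on $\tw_{m-2}(\floor{2^{\eps t_0}})$ vertices. This proves the lower bound in~\eqref{eq:three}, and with it Theorem~\ref{thm:three}. \qed

\section{Two colors and proof of Theorem~\ref{thm:two}}\label{sc:two}

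Recall that $d=r-s$ and $j=s-d$. Suppose that the $j$-subsets of a set $V$ are colored red and blue so that every $t$-set contains both a red and a blue $K_s^{(j)}$. A red and a blue clique share at most $j-1$ vertices, so their union has at least $2s-j+1=r+1$ vertices. Hence the vertex sets of these cliques form an $(s,r,t)$-system. By Lemma~\ref{lem:reduction}, it is enough to find such a coloring with $|V|\ge\tw_h(t^\eps)$.

For $j\le3$ this is given by Lemma~\ref{lem:random}. From now on let $j\ge4$.

Call an $i$-uniform hypergraph \emph{$(t,b)$-good} if it has no clique on $b$ vertices and every $t$-set contains a clique on $i+d$ vertices. Finding such hypergraphs is the Erd\H{o}s--Rogers problem. The first part of the next lemma follows the approach of Dudek and Mubayi~\cite{DM}, and the second follows the stepping-up approach of Mubayi and Suk~\cite{MS} (see also~\cite{DHLW,FHLL,LN}).

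\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}[label=\rm{(\arabic*)}]
\item\label{gd:1} For each $i\ge3$ there is a constant $b\ge i$ such that, for all large $t$, there is a $(t,b)$-good $i$-uniform hypergraph on $\floor{2^{\eps t}}$ vertices.
\item\label{gd:2} Let $i\ge i_0$ and $b\ge i-1$. If there is a $(t,b)$-good $(i-1)$-uniform hypergraph on $M$ vertices, then there is a $\left((2t)^{i+d},\binom{2b-2}{b-1}+1\right)$-good $i$-uniform hypergraph on $2^M$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{gd:1}, apply Lemma~\ref{lem:random} with $u=2$, $p=i+d$ and $q=\binom p2$. Take as hyperedges the $i$-sets whose pairs all have different colors. Every $t$-set contains a $p$-set whose pairs all have different colors, and this $p$-set is a clique. In a clique on at least $i$ vertices, any two pairs with a common vertex lie in a common hyperedge, and so have different colors. Hence we can take $b=q+2$.

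For~\ref{gd:2}, let $G$ be the given hypergraph on $[M]$. Define $G'$ on $\{0,1\}^M$ as follows: an $i$-set is a hyperedge unless it is a comb whose level set is not a hyperedge of $G$.

If a clique of $G'$ contained a comb with $b$ levels, these levels would form a clique of $G$. So by Lemma~\ref{lem:trees}\ref{tr:1}, every clique of $G'$ has at most $\binom{2b-2}{b-1}$ vertices.

The quantity $\binom{2i-4}{i-2}-i$ increases for $i\ge4$, so $\binom{2i-4}{i-2}\ge i+d$. By Lemma~\ref{lem:trees}\ref{tr:1} there is a shape $\tau$ with $i+d$ leaves and $\lambda,\rho\le i-2$. A set of shape $\tau$ contains no comb with $i$ vertices, so it is a clique of $G'$.

By Lemma~\ref{lem:trees}\ref{tr:2}, every set of $(2t)^{i+d}$ vertices contains $\tau$ or a comb with $t$ levels. In the second case, some $i-1+d$ of these levels form a clique of $G$. The corresponding subcomb is a clique of $G'$ on $i+d$ vertices.
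\end{proof}

The last step needs no condition on $d$.

\begin{lemma}\label{lem:last}
Let $G$ be a $(t,b)$-good $(j-1)$-uniform hypergraph on $[M]$, where $t$ is large in terms of $b$ and $s$. Then the $j$-subsets of $\{0,1\}^M$ can be colored red and blue so that every set of at least $t^C$ vertices contains both a red and a blue $K_s^{(j)}$.
\end{lemma}

\begin{proof}
By Ramsey's theorem there is a constant $D$ such that every $D$-subset of $[M]$ contains an independent set of $G$ of size $s-1$. We may assume that $t\ge D$.

Color a left comb red if its level set is a hyperedge of $G$, and blue otherwise. Color a right comb blue if its level set is a hyperedge of $G$, and red otherwise. Color the other $j$-sets arbitrarily.

A set of $(2t)^D$ vertices contains a comb with $t$ levels or contains $P_D$. In the first case, the level set of the comb contains both a clique and an independent set of size $s-1=(j-1)+d$. The two corresponding subcombs are monochromatic copies of $K_s^{(j)}$ of opposite colors.

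In the second case, the set contains a left comb and a right comb with $D$ levels each. Both level sets contain independent sets of size $s-1$. The corresponding subcombs are a blue and a red $K_s^{(j)}$, respectively.
\end{proof}

Put $i_1=\min\{j,i_0\}-1\ge3$. Start with Lemma~\ref{lem:good}\ref{gd:1} in uniformity $i_1$, which gives a tower of height $2$. Apply Lemma~\ref{lem:good}\ref{gd:2} for each $i$ with $i_1<i\le j-1$, and then apply Lemma~\ref{lem:last}. Each application adds one exponential and changes $t$ polynomially. The final height is
\[
2+(j-1-i_1)+1=\max\{3,\ j+3-i_0\}=h.
\]
For the $k$-uniform hedgehog we have $d=1$, $i_0=4$ and $j=k-2$, so $h=k-3$ for all $k\ge5$. This proves Theorem~\ref{thm:two}. \qed

\begin{remark}
A $(t,b)$-good $j$-uniform hypergraph and its complement already give a suitable coloring, by Ramsey's theorem. So when $d=1$, the lower bound can also be obtained by combining Lemma~\ref{lem:reduction} with the Erd\H{o}s--Rogers bounds of Du, Hu, Liu and Wang~\cite{DHLW}.
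\end{remark}

\end{document}
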